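\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\title{The exact connectivity bounds for singular orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, how many initial homotopy or integral homology groups of a singular orbifold can vanish. For $n\ge6$ the largest connectivity of a singular $n$-orbifold is $4\lfloor n/2\rfloor-6$. For $n\ge5$ the largest connectivity of a closed singular $n$-orbifold is $n-3$. This answers two questions of Lange and Radeschi. The examples also disprove the published statement that $n$-connected $n$-orbifolds are manifolds.
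\end{abstract}

\maketitle

\section{Introduction}

The rational homology of an orbifold is that of its underlying space, so homological information about its local groups has to come from torsion. This is the motivation for the weighted homology of Wei, Wu and Yu \cite{WWY}, which they discuss alongside the homology of the classifying space $B\OO$. For the classifying space, the basic question is how many homology groups can vanish when a singular point is present.

An orbifold $\OO$ is \emph{$k$-connected} if $B\OO$ is $k$-connected. It is \emph{singular} if some local group is nontrivial. A simply connected orbifold is singular exactly when it is bad, that is, not covered by a manifold. Following \cite{LR}, let $\kappa(n)$ be the largest $k$ for which there is a $k$-connected singular $n$-orbifold. Define $\kappa_c(n)$ in the same way using closed orbifolds.

\subsection*{Previous results}
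Davis \cite{Da} asked whether contractible orbifolds are manifolds. Lytchak \cite{Ly} proved that they are. His argument shows that $(2n-2)$-connected $n$-orbifolds are manifolds (see \cite[\S2.2]{LR}). He asked whether highly connected bad orbifolds exist, and Lange and Radeschi \cite{LR} constructed them by surgery below the middle dimension. Together these results give
\[
\lfloor n/2\rfloor-1\le\kappa_c(n)\le\kappa(n)\le 2n-3\qquad(n\ge4).
\]
The fundamental class gives $\kappa_c(n)\le n-1$. Lange and Radeschi also gave better examples in dimensions at most $5$, and stated stronger upper bounds, which we discuss below. They asked for the precise values of $\kappa(n)$ and $\kappa_c(n)$, and when the two agree \cite[Questions 1.1 and 1.2]{LR}.

\subsection*{Results}

\begin{main}\label{A}
The values of $\kappa$ and $\kappa_c$ are
\[
\begin{array}{c|ccccc}
n&2&3&4&5&n\ge6\\ \hline
\kappa(n)&1&1&3&3&4\lfloor n/2\rfloor-6\\
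\kappa_c(n)&1&1&3&2&n-3
\end{array}
\]
In particular, $\kappa(n)=\kappa_c(n)$ if and only if $n\le4$.
\end{main}

The entries with $n\le4$ and the value $\kappa(5)$ appear in \cite{LR}. All the other lower bounds come from one construction.

\begin{main}\label{B}
For every $m\ge2$ there is a compact $(2m+2)$-orbifold $X_m$ with boundary, with singular points both in its interior and on its boundary, such that
\begin{enumerate}
\item the interior of $X_m$ is $(4m-2)$-connected;
\item the boundary of $X_m$ is $(2m-2)$-connected;
\item the double of $X_m$ is $(2m-1)$-connected.
\end{enumerate}
\end{main}

The upper bounds need only homological hypotheses.

\begin{main}\label{C}
Let $\OO$ be a connected singular $n$-orbifold, and let $k\ge1$. Suppose that $H_i(B\OO;\Z)=0$ for $1\le i\le k$. Put $h=\lfloor n/2\rfloor$.
\begin{enumerate}
\item Then $k\le\max(2h-1,\,4h-6)$.
\item If $\OO$ is closed and $n\ge5$, then $k\le n-3$.
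\end{enumerate}
\end{main}

Weighted homology behaves very differently: it detects the singularities of $X_m$ in degree one (Proposition \ref{weighted}).

\subsection*{Relation to the upper bounds stated in \cite{LR}}
We use the numbering of the arXiv version. Theorem A of \cite{LR} states that $\kappa(n)<2\lfloor n/2\rfloor$. Our examples show that this fails for every $n\ge6$. For instance, the interior of $X_2$ is a $6$-connected singular $6$-orbifold. The proof in \cite{LR} applies the Gysin sequence with untwisted coefficients to the normal sphere bundle of a stratum. This requires the bundle to be orientable. The singular set of $X_m$ is a M\"obius band with nonorientable normal bundle.

The odd-dimensional half of \cite[Theorem B]{LR} is contradicted by $\partial X_m$. Its proof treats the boundary of a neighbourhood of a singular circle as a product, whereas it can be a nontrivial mapping torus. The even-dimensional half is the statement of our Theorem \ref{C}(2) for even $n$. Its proof in \cite{LR} depends on the orientability step, so a new proof is needed. The examples in \cite{LR} are unaffected.

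\subsection*{Method}
Most of the paper concerns Theorem \ref{C}(2). Duality and an argument of Duflot \cite{Du} transfer the vanishing of cohomology from $\OO$ to its singular locus. $K$-theory shows that, apart from one exceptional case, only primes $p>n/2$ occur in the local groups. We then compute the Euler characteristic of a component of the singular locus twice. With constant coefficients it equals $1$. With coefficients twisted by the monodromy of the local groups it is at most $0$.

\section{Conventions and standard tools}

Orbifolds are smooth, effective, connected and without boundary unless stated otherwise. Ineffective orbifolds arise as fixed loci, and we regard them as proper \'etale groupoids; see \cite{ALR}. A \emph{suborbifold} is a closed subset whose preimage in each chart is an invariant submanifold.

We write $|\OO|$ for the underlying space, $G_x$ for the local group at $x$, and $V_x$ for its tangent representation. For $A\subset|\OO|$, let $BA$ be the preimage of $A$ in $B\OO$. \emph{From now on $H^*(A)$ means $H^*(BA)$}, and similarly for homology. The cohomology of the underlying space is written $H^*(|A|)$. The ring of $p$-adic integers is $\Z_p$. For a finite group $G$ we identify $H^2(G;\Z_p)$ with $G^\vee=\operatorname{Hom}(G,\Q_p/\Z_p)$. Put
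\[
S_p=\{x: p\text{ divides }|G_x|\}.
\]
We use the following standard facts.

\smallskip
\noindent\textbf{(T1)} There is a Leray spectral sequence $H^i(|A|;\HH^j)\Rightarrow H^{i+j}(A)$, where $\HH^j$ has stalk $H^j(G_x)$ at $x$. Thus $H^*(A)=H^*(|A|)$ if all $|G_x|$, $x\in A$, are invertible in the coefficients. A closed orbifold has a finite triangulation compatible with its strata. Hence it and its subcomplexes have finitely generated cohomology in each degree.

\smallskip
\noindent\textbf{(T2)} Let $Y$ be a suborbifold of codimension $c$ whose normal bundle has orientation character $w$. There is a Thom isomorphism $H^i(\OO,\OO\setminus Y;M)\cong H^{i-c}(Y;M^w)$, and likewise in homology. The resulting map $H^{i-c}(Y;M^w)\to H^i(\OO;M)$, followed by restriction to $Y$, is multiplication by the Euler class. In particular, deleting finitely many points does not change homology or cohomology in degrees at most $n-2$.

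\smallskip
\noindent\textbf{(T3)} Let $\OO$ be closed and oriented, let $U=\OO\setminus S_p$, and let $\Lambda$ be $\F_p$ or $\Z_p$. Then $|U|$ is an oriented $\Lambda$-homology manifold. By (T1) and Poincar\'e duality,
\[
H^i(\OO,S_p;\Lambda)\cong H^i_c(|U|;\Lambda)\cong H_{n-i}(U;\Lambda).
\]

\smallskip
\noindent\textbf{(T4)} Let $g\in G_x$ have prime order $p$, and let $c(g)$ be the codimension of $V_x^g$. If $p=2$, the Stiefel--Whitney class $w_{c(g)}(T\OO)$ is nonzero on $B\langle g\rangle$. If $p$ is odd, $(V_x^g)^\perp$ is a sum of nontrivial complex lines. Its Euler class is therefore a generator of $H^{c(g)}(\langle g\rangle;\Z)$, and the square of this class is the restriction of the Pontryagin class $p_{c(g)/2}(T\OO)$. Hence
\[
H^{c(g)}(\OO;\F_2)\ne0\ \text{ if }p=2,\qquad H^{2c(g)}(\OO;\Z)\ne0\ \text{ if $p$ is odd}.
\]

\smallskip
\noindent\textbf{(T5)} A group of odd order has no nontrivial self-conjugate irreducible complex representation. So its fixed space in any real representation has even codimension. If $\Z/p$, with $p$ odd, acts fibrewise on a real vector bundle without nonzero fixed vectors, the bundle has a complex structure and is orientable.

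\smallskip
Stiefel--Whitney classes, the parity statement in (T5), and Euler classes of strata are used in a similar way in \cite{LR}.

\section{The examples}

\begin{proof}[Proof of Theorem \ref{B}]
Choose a prime $p\equiv1\pmod{2m}$ and an element $t\in\F_p^\times$ of order $2m$. Then $t^m=-1$. Let $\zeta=e^{2\pi i/p}$ and
\[
\Gamma=\langle g,\tau\mid g^p=1,\ \tau g\tau^{-1}=g^t\rangle=\Z/p\rtimes\Z .
\]
This group acts orthogonally on $\C^m\oplus\R$ by
\begin{align*}
g(z_0,\dots,z_{m-1},u)&=(\zeta z_0,\zeta^tz_1,\dots,\zeta^{t^{m-1}}z_{m-1},u),\\
\tau(z_0,\dots,z_{m-1},u)&=(z_1,\dots,z_{m-1},\bar z_0,-u).
\end{align*}
The relation $\tau g=g^t\tau$ holds because $t^m=-1$. Both maps preserve orientation. (Lens spaces with cyclically permuted weights also occur in Ruberman's work on embeddings \cite{Ru}.)

Let $\Gamma$ act on a further line $\R$ by $gs=s$ and $\tau s=s+1$. With $D^{2m+1}$ the unit ball of $\C^m\oplus\R$, put
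\[
N=(\R\times D^{2m+1})/\Gamma .
\]
This is a compact oriented orbifold with boundary, and $BN\simeq B\Gamma$. Its singular set is the M\"obius band $\{z=0\}$, with local group $\Z/p$.

Choose an embedded loop in the regular part of $\partial N$ that represents $\tau$. Its normal bundle is orientable, hence trivial. Attach a handle $D^2\times D^{2m}$ along it, smooth the corners, and call the result $X=X_m$. Then
\[
BX\simeq B\Gamma\cup_\tau e^2 .
\]
Setting $\tau=1$ in $\Gamma$ gives $g^{t-1}=1$, so $BX$ is simply connected.

The reduced homology of $\Z/p$ is $\Z/p$ in each odd degree $2j-1$ and is zero in even degrees. In degree $2j-1$, conjugation by $\tau$ acts as multiplication by $t^j$. Since $t^j\ne1$ for $0<j<2m$, the Wang sequence gives
\[
H_1(\Gamma;\Z)=\Z[\tau],\qquad H_i(\Gamma;\Z)=0\quad(2\le i\le4m-2).
\]
The $2$-cell kills $H_1$ and changes no other homology group. By the Hurewicz theorem $BX$ is $(4m-2)$-connected. This proves (1).

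Let $T\subset X$ be the union of $\partial N$ and the handle. Then $T$ is obtained from $\partial X$ by attaching $D^2\times D^{2m}$ along $D^2\times S^{2m-1}$, which up to homotopy is one $2m$-cell. Also $X=T\cup_{\partial N}N$. The pair $(BN,B\partial N)$ is a bundle pair with fibre $(D^{2m+1},S^{2m})$, so it is $2m$-connected. Hence, up to homotopy, $BX$ is obtained from $B\partial X$ by attaching cells of dimension at least $2m$. Together with (1), this gives (2). The classifying space of the double is obtained from $BX$ by attaching the same cells, which gives (3).
\end{proof}

The weighted homology $H^W_*$ of \cite{WWY} is computed from an adapted triangulation, with boundary operator
\[
\sigma\longmapsto\sum_j(-1)^j\frac{|G_{\partial_j\sigma}|}{|G_\sigma|}\,\partial_j\sigma .
\]

\begin{prop}\label{weighted}
The underlying space of $X_m$ is contractible, and $H_1^W(X_m)\cong\Z/p$.
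\end{prop}

\begin{proof}
The space $|N|$ retracts radially onto a circle, and the attaching loop goes once around this circle. So $|X_m|$ is contractible. The map $\sigma\mapsto|G_\sigma|\sigma$ embeds the ordinary simplicial chain complex in the weighted one. Its cokernel is the chain complex of the singular M\"obius band with coefficients in $\Z/p$. The long exact sequence gives the result, because every homomorphism $\Z/p\to H_0(|X_m|)=\Z$ is zero.
\end{proof}

\section{The upper bound for arbitrary orbifolds}

\begin{proof}[Proof of Theorem \ref{C}(1)]
The cohomology of $\OO$ with constant coefficients vanishes in degrees $1,\dots,k$. In particular $\OO$ is orientable. So for every element $g$ of prime order $p$ in a local group, $c=c(g)$ is even and $2\le c\le2h$.

If $p=2$, then (T4) gives $k\le c-1\le2h-1$.

Suppose $p$ is odd and $c\le2h-2$. By (T4), $H^{2c}(\OO;\Z)\ne0$. If $2c\le n$, this gives $k\le2h-1$. If $2c>n$, then $H_{2c}(\OO;\Z)$ is a torsion group by (T1). The universal coefficient theorem then gives $H_{2c-1}(\OO;\Z)\neq0$, so $k\le2c-2\le4h-6$.

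In the remaining case all local groups have odd order and $c(g)=2h$ for every $g$ of prime order. By (T5), every nontrivial element of $G_x$ has fixed space $V_x^{G_x}$. So the singular set is a manifold of dimension $0$ or $1$, and the local groups act trivially on its tangent spaces. Its normal bundle is therefore orientable. By (T2) and (T4), its Thom class is nonzero in $H^{2h}(\OO;\Z)$. Hence $k\le2h-1$.
\end{proof}

\section{Closed orbifolds: the primes that can occur}\label{primes}

In Sections \ref{primes}--\ref{large}, $\OO$ is closed, $n\ge5$, and $H_i(\OO;\Z)=0$ for $1\le i\le n-2$. We must show that every $S_p$ is empty.

The orbifold $\OO$ is orientable. Rational Poincar\'e duality gives $b_{n-1}=b_1=0$, so
\begin{equation}\label{van}
H^i(\OO;\Z)=0\qquad(1\le i\le n-1).
\end{equation}
By (T4), $c(g)\ge n-1$ for an involution $g$, and $2c(g)\ge n$ for $g$ of odd prime order. Since $c(g)$ is even,
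\begin{equation}\label{c4}
c(g)\ge4\quad\text{for every $g$ of prime order.}
\end{equation}

\begin{lem}\label{duflot}
Let $S=S_p$, and let $P\subset S$ be finite. Suppose that for each $x\in S\setminus P$ the group $G_x$ has a unique subgroup of order $p$, and that this subgroup is central. Then:
\begin{enumerate}
\item[(a)] $H^i(S;\F_p)=0$ for $1\le i\le n-2$.
\item[(b)] If $F^\circ$ is a component of $S\setminus P$, with dimension $d$ and normal orientation character $w$, then $H^i(F^\circ;\F_p^w)=0$ for $i\le d-2$.
\end{enumerate}
\end{lem}

\begin{proof}
All coefficients are $\F_p$. Each $F^\circ$ is a suborbifold of $\OO\setminus P$. We first show that multiplication by its normal Euler class $e$ is injective. The argument is Duflot's \cite{Du}, in the form given by Broto and Henn \cite{BH}.

There is a connected cover $\tilde F\to F^\circ$ of degree dividing $p-1$ on which the subgroups of order $p$ are identified with one group $C$. By transfer it suffices to work on $\tilde F$. Since $C$ is central, multiplication defines a map $\mu:BC\times B\tilde F\to B\tilde F$ that is the identity on $*\times B\tilde F$. The restriction $e_0$ of $e$ to $BC$ is not a zero divisor, by the description in (T4).

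Let $a\ne0$ be homogeneous, and let $a'$ be the nonzero component of $\mu^*a$ of highest degree in the factor $H^*(BC)$. The corresponding highest component of $\mu^*(ea)$ is $(e_0\otimes1)a'\ne0$. So $ea\ne0$.

Put $U=\OO\setminus S$. By (T2), the long exact sequence of $(\OO\setminus P,U)$ now breaks into short exact sequences
\[
0\to\bigoplus_{F^\circ}H^{i-\operatorname{codim}F^\circ}(F^\circ;\F_p^w)\to H^i(\OO\setminus P)\to H^i(U)\to0 .
\]
The middle term vanishes for $1\le i\le n-2$. This proves (b), and shows that $H_i(U)=0$ in the same range. By (T3), $H^{i+1}(\OO,S)\cong H_{n-1-i}(U)=0$ for $1\le i\le n-2$. This proves (a).
\end{proof}

\begin{lem}\label{odd}
All local groups have odd order.
\end{lem}

\begin{proof}
An involution acts as $-1$ if $n$ is even. If $n$ is odd, it fixes a line and acts as $-1$ on the orthogonal hyperplane. The product of two distinct such involutions is a nontrivial rotation of a plane, and a suitable power of it contradicts \eqref{c4}. So each local group has at most one involution. Lemma \ref{duflot} applies with $p=2$ and $P=\emptyset$. Let $F$ be a component of $S_2$.

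If $n$ is odd, the effective quotient of $F$ is a circle or an interval with two mirror points. So $\pi_1(BF)$ maps onto $\Z/2$, and $H^1(F;\F_2)\ne0$.

If $n$ is even, then $n\ge6$ and $BF\simeq BG$, where $G$ has cyclic or generalized quaternion Sylow $2$-subgroups. The $2$-primary Tate cohomology of such a group has period dividing $4$ \cite{Sw}. Hence $H^4(G;\Z_2)\cong\hat H^0(G;\Z_2)\neq0$, and $H^4(F;\F_2)\ne0$.

Both cases contradict Lemma \ref{duflot}(a).
\end{proof}

\begin{lem}\label{K}
If $S_p\ne\emptyset$, then one of the following holds.
\begin{enumerate}
\item[(L)] $p>n/2$.
\item[(E)] $2p\le n\le2p+2$, and every element of order $p$ in a local group acts as the sum of $p$ copies of one plane rotation and the identity on $\R^{n-2p}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C=\langle g\rangle\subset G_x$ have order $p$, and put $j=\lceil n/2\rceil$. By \eqref{van} and obstruction theory, $T\OO\otimes\C$ is stably trivial on the $(n-1)$-skeleton of $B\OO$. Pull it back to the lens space $S^{2j-1}/C\subset BC$. It is stably trivial on the $(2j-2)$-skeleton. Since $\tilde K^0(S^{2j-1})=0$, it is stably trivial on the whole lens space.

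We have $K^0(S^{2j-1}/C)=R(C)/I^j$, where $I$ is the augmentation ideal of the representation ring \cite[\S2.7]{At}. So $[V_x\otimes\C]-n\in I^j$. Let $\zeta=e^{2\pi i/p}$, and let $\nu$ be the valuation of $\Z[\zeta]$ with $\nu(1-\zeta)=1$. Then $\nu(p)=p-1$. Taking characters gives
\[
\nu(\delta)\ge n/2,\qquad\text{where }\ \delta=n-\operatorname{tr}(g)=\sum_{a=1}^{(p-1)/2}m_a\theta_a .
\]
Here $\theta_a=2-\zeta^a-\zeta^{-a}$, and $m_a$ is the number of planes with eigenvalues $\zeta^{\pm a}$.

Each $\theta_a$ is an integral polynomial in $\theta_1$ of degree $a$, with leading coefficient $\pm1$ and no constant term. So the $\theta_a$ form a $\Z$-basis of the prime ideal $(\theta_1)$ of $\Z[\zeta+\zeta^{-1}]$. We have $\nu(\theta_1)=2$ and $(p)=(\theta_1)^{(p-1)/2}$. An integral combination of the $\theta_a$ with valuation greater than $p-1$ therefore lies in $p\,(\theta_1)$, and all its coefficients are divisible by $p$.

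Write $m_a=p^sm_a'$ with $s$ as large as possible. It follows that
\[
p^s\sum_a m'_a\le n/2\le\nu(\delta)\le(s+1)(p-1).
\]
If $s=0$, then (L) holds. The inequality is impossible for $s\ge2$, since $p\ge3$. If $s=1$, it forces $\sum m_a'=1$. Then $\nu(\delta)=p+1$ and $2p\le n\le2p+2$. So if (L) fails, every $g$ has the form in (E).
\end{proof}

\section{The exceptional case}

\begin{prop}\label{noE}
Case {\rm(E)} does not occur.
\end{prop}

\begin{proof}
Suppose that (E) holds for $p$. By Lemmas \ref{odd} and \ref{K}, no prime smaller than $p$ divides the order of a local group. Put $S=S_p$, $U=\OO\setminus S$ and $d=n-2p\in\{0,1,2\}$. Coefficients are $\Z_p$.

We use the following consequence of Frobenius's normal complement theorem \cite[Ch.~7]{Go}: \emph{a local group with a metacyclic Sylow $p$-subgroup has a normal $p$-complement.} Indeed, its $p$-subgroups are generated by two elements. Their automorphisms of order prime to $p$ therefore have order dividing $|\mathrm{GL}_2(\F_p)|$. All prime factors of this number other than $p$ are smaller than $p$.

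\emph{Step 1: the generic part of $S$.} Let $P$ be the set of $x\in S$ with $\dim V_x^{G_x}<d$. By (T5), $P$ is empty if $d\le1$ and finite if $d=2$. Each component $F^\circ$ of $S\setminus P$ is a $d$-manifold with locally constant local group.

At $x\in F^\circ$, a Sylow $p$-subgroup acts freely on the normal sphere, so it is cyclic. It has a normal complement, so $G_x^\vee$ is a nontrivial cyclic group. The conjugacy classes of elements of order $p$ correspond to the elements of order $p$ in the Sylow subgroup. Exactly two of these classes, say those of $g$ and $g^{-1}$, have rotation angle $2\pi/p$. They define opposite complex structures on the normal space $\R^{2p}$, and hence opposite orientations, because $p$ is odd. Therefore
\begin{equation}\label{mono}
\HH^2/p\cong\F_p^w\quad\text{on }|F^\circ|,
\end{equation}
where $w$ is the orientation character of the normal bundle, or equivalently of $|F^\circ|$.

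If $d\ge1$ and $w$ is trivial, the Thom class of $F^\circ$ is nonzero in $H^{n-d}(\OO\setminus P)=H^{n-d}(\OO)$. This contradicts \eqref{van}. So either $d=0$, or $d=2$ and every $|F^\circ|$ is nonorientable. In the latter case $H_0(F^\circ;\Z_p^w)=0$. In both cases (T2) gives $H_i(\OO,U)=0$ for $i\le n-2$, and hence $H_i(U)=0$ for $1\le i\le n-3$. By (T3),
\begin{equation}\label{SE}
H^i(S)=0\qquad(2\le i\le n-2).
\end{equation}
For $d=0$ this contradicts $G_x^\vee\ne0$. So $d=2$.

\emph{Step 2: the spectral sequence.} The space $|S|$ has dimension two, and $\HH^1=0$. By (T1) and \eqref{SE},
\begin{gather}
H^0(|S|;\HH^2)=H^1(|S|;\HH^2)=0,\label{h01}\\
d_2:H^0(|S|;\HH^3)\to H^2(|S|;\HH^2)\ \text{ is onto.}\notag
\end{gather}
By Poincar\'e duality and \eqref{mono},
\[
H^2(|S|;\HH^2)=\bigoplus H_c^2(|F^\circ|;\HH^2)=\bigoplus H_0(|F^\circ|;\HH^2\otimes w)\ne0 .
\]
So there is a point $v$ with $H^3(G_v)\neq0$. Put $G=G_v$ and $V=V_v$, and let $Q$ be a Sylow $p$-subgroup of $G$. Then $H^3(Q)\ne0$. In particular $Q$ is not cyclic, and $v\in P$.

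The link of $v$ in $|S|$ has one circle for each $G$-orbit of planes $W=V^g$, where $g$ has order $p$. The pointwise stabilizer $G_W$ has cyclic Sylow $p$-subgroups. So the circles correspond to the conjugacy classes of subgroups of order $p$ in $G$.

The character $w$ is trivial on each circle and nontrivial on each $F^\circ$. By \eqref{mono}, the sections of $\HH^2$ over a circle form a nontrivial cyclic subgroup $Z_W\subset G_W^\vee$, while $\HH^2$ has no nonzero section over any $F^\circ$. Apply Mayer--Vietoris to $|S|\setminus P$ and small neighbourhoods of the points of $P$. By \eqref{h01}, restriction is an isomorphism
\begin{equation}\label{loc}
G^\vee\xrightarrow{\ \cong\ }\bigoplus_{[W]}Z_W .
\end{equation}

\emph{Step 3: the group $Q$.} We have $V^Q=0$, since otherwise $Q$ would act freely on the unit sphere of $(V^Q)^\perp$ and be cyclic. The irreducible real summands of $V|_Q$ have dimensions of the form $2p^a$, and these add up to $2p+2$. So there is a $Q$-invariant plane $W_1$. The kernel $D_1$ of the action of $Q$ on $W_1$ is cyclic, and so is $Q/D_1$. Thus $Q$ is metacyclic and $D_1\neq1$.

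The normal $p$-complement gives a retraction $\rho:G\to Q$. In particular, subgroups of $Q$ that are conjugate in $G$ are conjugate in $Q$. Since $G^\vee$ is generated by two elements, \eqref{loc} shows that $Q$ has at most two classes of subgroups of order $p$. One is the central subgroup $C_1\subset D_1$. As $Q$ is noncyclic of odd order, there is another, represented by some $C_2\not\subset D_1$.

Put $W_2=V^{C_2}$ and $D_2=\rho(G_{W_2})$. This is a cyclic group containing $C_2$. Since $Q$ normalizes $G_{W_1}$, the group $D_1$ is a Sylow subgroup of $G_{W_1}$, and $\rho(G_{W_1})=D_1$. The injectivity of \eqref{loc} shows that $D_1$ and $D_2$ generate the abelianization of $Q$, and hence generate $Q$. So $Q=D_1\rtimes D_2$.

If $C_2$ centralized $D_1$, then $C_1C_2$ would contain $p+1$ central subgroups of order $p$, which is too many. So $D_2$ acts faithfully on $D_1$. Write $|D_1|=p^a$ and $|D_2|=p^b$. A generator of $D_2$ acts on $D_1^\vee$ as an integer $u$ such that $u-1$ has $p$-adic valuation $a-b\ge1$. The norm $(u^{p^b}-1)/(u-1)$ has valuation $b$. Its kernel on $D_1^\vee$ is therefore the image of $u-1$, and $H^1(D_2;D_1^\vee)=0$.

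In the Lyndon--Hochschild--Serre spectral sequence of $D_1\to Q\to D_2$, this group is the only possibly nonzero term of total degree $3$. So $H^3(Q)=0$, contradicting Step 2.
\end{proof}

\section{Large primes}\label{large}

We now know that every prime dividing the order of a local group is odd and greater than $n/2$. By (T5), an irreducible constituent of $V_x\otimes\C$ has degree at most $n/2$. This degree divides $|G_x|$, so it equals $1$. Hence \emph{all local groups are abelian}.

Suppose $S=S_p\ne\emptyset$ for some $p$. Let $Q_x$ be the Sylow $p$-subgroup of $G_x$. Coefficients are $\Z_p$ unless shown, so $H^*(G_x)=H^*(Q_x)$.

\subsection{Points of rank two}

\begin{lem}\label{rank}
If $E\subset G_x$ is isomorphic to $(\Z/p)^2$, then $V_x^E=0$.
\end{lem}

\begin{proof}
Write the nontrivial part of $V_x|_E$ as a sum of $N$ planes, with weights $\alpha_1,\dots,\alpha_N\in E^\vee$. Regard the weights as linear forms in the polynomial subring of $H^*(E;\F_p)$. Let $r$ be the largest integer with $4r<n$. Then $N\le n/2\le2r+2$, and both $N$ and $2r$ are less than $p$.

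The total Pontryagin class restricts to $\prod(1+\alpha_i^2)$. By \eqref{van} and Newton's identities,
\[
\sum_i\alpha_i^{2k}=0\qquad(1\le k\le r).
\]
The weights lie on $s$ distinct lines of $E^\vee$, and $s\ge2$ because the action is faithful. Choose generators $\beta_1,\dots,\beta_s$ of these lines. Put $u=\lfloor s/2\rfloor$, so that $1\le u\le r+1$.

For $u\le k\le r$ we have $s\le2k+1$ and $2k<p$. By the Vandermonde determinant, $\beta_1^{2k},\dots,\beta_s^{2k}$ are then linearly independent. So the weights $\lambda_i\beta_j$ on any one line satisfy $\sum_i\lambda_i^{2k}=0$ for these $r-u+1$ consecutive values of $k$. The values $\lambda_i^2$ are nonzero and occur with multiplicities less than $p$. A second Vandermonde argument shows that each line carries at least $r-u+2$ weights. Hence
\[
N\ge2u(r+2-u)=2(r+1)+2(u-1)(r+1-u)\ge n/2 .
\]
So the $N$ planes fill $V_x$.
\end{proof}

A subgroup $(\Z/p)^3$ cannot occur, because the kernel of one of its weights would contradict Lemma \ref{rank}. So each $Q_x$ has rank at most two, and the set $P$ of points of rank two is finite. Lemma \ref{duflot} applies to $S$ and $P$.

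For $v\in P$, let $E_v\subset Q_v$ be the subgroup isomorphic to $(\Z/p)^2$. A \emph{branch point} over $v$ is a pair $b=(v,C)$, where $C\subset E_v$ has order $p$ and $V_v^C\ne0$. Put $Q_b=Q_v$ and $C_b=C$. The space $V_v$ is the direct sum of the even-dimensional spaces $V_v^{C_b}$. There are at least two branch points over $v$.

Complete each component $F^\circ$ of $S\setminus P$ by adding its branch points, with charts $V_v^{C_b}/G_v$. This gives a closed connected ineffective orbifold $F$ mapping to $S$. By \eqref{c4},
\begin{equation}\label{dim}
\dim F\le n-4 .
\end{equation}

For $x\in F$, let $D_x\subset Q_x$ be the kernel of the action on $T_xF$. These groups form a local system $D$ of nontrivial cyclic $p$-groups on $|F|$. Let $C\subset D$ be the subsystem of order $p$, with monodromy $\chi:\pi_1(|F|)\to\F_p^\times$.

Let $F'$ be the quotient of the groupoid $F$ by $D$. It has the same underlying space as $F$, and local groups $G_x/D_x$. The map $\pi:BF\to BF'$ has homotopy fibre $BD$. Since $H^1(D;\Z_p)=0$, the sequence
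\begin{equation}\label{low}
0\to H^2(F';M)\to H^2(F;M)\to H^2(D;M)
\end{equation}
is exact for every local system $M$ of free rank one $\Z_p$-modules on $|F|$.

Suppose $F$ contains a branch point. Then $\dim F\ge2$, so $w\ne1$ by Lemma \ref{duflot}(b), and $\chi\ne1$ by (T5). Thus $D^\vee$ has no nonzero element invariant under monodromy. By \eqref{low},
\begin{equation}\label{deg2}
H^2(F)=H^2(F')\quad\text{if $F$ contains a branch point.}
\end{equation}

Put $A^i=\bigoplus_FH^i(F)$.

\begin{lem}\label{MV}
There are exactly two branch points over each $v\in P$. For $1\le i\le n-2$, the difference of the two restrictions is an isomorphism
\[
A^i\xrightarrow{\ \cong\ }\bigoplus_{v\in P}H^i(Q_v).
\]
In particular every $|F|$ is rationally acyclic, and has Euler characteristic $1$.
\end{lem}

\begin{proof}
By Lemma \ref{duflot}(a) and finite generation, $H^i(S)=0$ for $1\le i\le n-2$, and $H^{n-1}(S)$ is torsion-free. By \eqref{dim} the latter group has rank zero, so it vanishes too. The space $S$ is obtained from $\coprod F$ by identifying the branch points over each $v$. The Mayer--Vietoris sequence of this identification gives isomorphisms
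\[
A^i\oplus\bigoplus_vH^i(Q_v)\xrightarrow{\ \cong\ }\bigoplus_bH^i(Q_b)\qquad(1\le i\le n-2).
\]

Suppose there are $s$ branch points over $v$. Take $i=2$ and restrict to $E_v$ at each of them. This gives a surjection onto $(E_v^\vee)^s$, which has dimension $2s$. By \eqref{deg2}, the image of $A^2$ lies in $\bigoplus_b(E_v/C_b)^\vee$, which has dimension $s$. The image of $H^2(Q_v)$ has dimension $2$. So $2s\le s+2$, and $s=2$.

The stated isomorphism follows. It shows that $A^i$ is finite for $1\le i\le n-2$. With \eqref{dim}, this gives the last assertion.
\end{proof}

\subsection{A Gysin sequence}

Fix $F$ and put $q=|D|$. Let $L$ be the rank one $\Z_p$-local system on $|F|$ whose monodromy is the Teichm\"uller lift of $\chi$. Thus $L/p\cong C$.

\begin{lem}\label{y}
There is a class $y\in H^2(F;L)$ that restricts to a generator of $H^2(D;L)$.
\end{lem}

\begin{proof}
Let $\tilde F\to F$ be the cover defined by $\ker\chi$. Its deck group $\Delta$ has order prime to $p$. On $\tilde F$ the system $C$ is constant, and the complexified normal bundle splits into eigenbundles for the nontrivial characters of $C$. A nonzero eigenbundle has rank at most $n/2<p$. So its first Chern class restricts nontrivially to $C$.

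Hence the $\Delta$-equivariant map $H^2(\tilde F;L)\to H^2(C;L)$ is onto. The group $\Delta$ acts trivially on the target, which is $\operatorname{Hom}(C,L/p)$. Averaging over $\Delta$ gives a class $y\in H^2(F;L)$ that is nonzero on $C$. A character of the cyclic group $D$ that is nonzero on $C$ generates $D^\vee$.
\end{proof}

By \eqref{low}, $qy=\pi^*e$ for some $e\in H^2(F';L)$. For $M=\Z_p$ or $\F_p^w$, form the direct sum
\[
R^i=\bigoplus_{j\ge0}H^{i-2j}(F';M\otimes L^{-j})\,y^j ,
\]
in which $y^j$ is a formal symbol. Let $R^i_+$ be the part with $j\ge1$.

\begin{lem}\label{gysin}
There is an exact sequence
\[
\cdots\to R_+^i\xrightarrow{\ \phi\ }R^i\xrightarrow{\ \psi\ }H^i(F;M)\to R_+^{i+1}\xrightarrow{\ \phi\ }R^{i+1}\to\cdots,
\]
where $\phi(ay^j)=qa\,y^j-(ae)\,y^{j-1}$ and $\psi(ay^j)=\pi^*a\smile y^j$. The same holds for $F^\circ$ and its image $F'^\circ\subset F'$.
\end{lem}

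\begin{proof}
Replace $\pi$ by a fibration over a CW complex. Choose cocycles representing $y$ and $e$, and a cochain $\eta$ with $\delta\eta=qy-\pi^*e$. The formulas for $\phi$ and $\psi$ define cochain maps. The assignment
\[
ay^j\longmapsto(-1)^{|a|}\,\pi^*a\smile\eta\smile y^{j-1}
\]
is a null-homotopy of $\psi\phi$. We obtain a map from the mapping cone of $\phi$ to $C^*(BF;M)$, natural under restriction to subspaces of the base.

Over a point, the cone is equivalent to $M\otimes\Z_p[y]\otimes\Lambda[\eta]$ with $\delta\eta=qy$. For $M=\Z_p$ its cohomology is $\Z_p[y]/(qy)$, which maps isomorphically to $H^*(D;\Z_p)$ by Lemma \ref{y}. The case $M=\F_p^w$ follows by reduction modulo $p$. Induction over the skeleta of the base, as in the Leray--Hirsch theorem, shows that the map is a quasi-isomorphism. The lemma is the long exact sequence of the cone.
\end{proof}

\begin{lem}\label{cyclic}
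At every branch point $b$, the group $Q'_b=Q_b/D_b$ is cyclic.
\end{lem}

\begin{proof}
Let $b\in F$ lie over $v$, and let $b'$ be the other branch point over $v$. By Lemma \ref{MV}, some class in $A^2$ has a difference of restrictions that is nonzero on $C_{b'}$. By \eqref{deg2}, its restriction at $b'$ vanishes on $C_{b'}$. So there is $z\in H^2(F)$ whose restriction at $b$ is nonzero on $E_v$.

Suppose $Q'_b$ is not cyclic. It acts faithfully on $T_bF$, so its subgroup $(\Z/p)^2$ has two non-proportional weights there. Their kernels are distinct subgroups $D_1/D_b$ and $D_2/D_b$ of order $p$, each fixing a plane. The group $D_1D_2$ is not cyclic, so it contains $E_v$. We may therefore assume that $z$ is nonzero on $D_1$.

At points of $F^\circ$ the group $Q_x$ is cyclic. Where $Q_x\ne D_x$, it has a unique subgroup $D_x^+$ of order $pq$. So these points form a suborbifold of $F^\circ$, given locally as the fixed set of $D^+$. Let $Y$ be the component containing the nonzero vectors fixed by $D_1$ near $b$. Its codimension $\gamma$ in $F^\circ$ satisfies $0<\gamma\le\dim F-2$.

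The class $z$ restricts to a nonzero section of the local system $(D^+)^\vee$ on $|Y|$. So the monodromy of $D^+$ along $Y$ consists of units congruent to $1$ modulo $p$. Both $C$ and $D^+/D$ are therefore constant along $Y$. By (T5), $w$ is trivial on $Y$ and the normal bundle of $Y$ in $F^\circ$ is orientable. The image of $Y$ in $F'^\circ$ thus has a Thom class in $H^\gamma(F'^\circ;\F_p^w)$. This class is nonzero, because on $B(D^+/D)$ it restricts to the Euler class of a representation without nonzero fixed vectors.

Apply Lemma \ref{gysin} to $F^\circ$ with $M=\F_p^w$. We have just shown that $R^\gamma\ne0$. Since $q=0$ in $\F_p$, the map $\phi$ lowers $j$ by one. So the nonzero summand of $R^\gamma$ with the largest $j$ is not in the image of $\phi$. Hence $H^\gamma(F^\circ;\F_p^w)\ne0$, which contradicts Lemma \ref{duflot}(b).
\end{proof}

\subsection{The Euler characteristic}

We now complete the proof of Theorem \ref{C}(2). The argument includes the case $P=\emptyset$. For a finite abelian $p$-group $T$, put $\ell(T)=\log_p|T|$. Fix $k$ with $2\le2k\le n-2$, and use Lemma \ref{gysin} with $M=\Z_p$ for every $F$.

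\emph{An upper estimate.} By Lemma \ref{cyclic}, $H^*(Q'_b)$ vanishes in odd degrees. So every class in $\psi(R^{2k-1})$ restricts to zero at all branch points. By Lemma \ref{MV}, $\psi(R^{2k-1})=0$. For the maps $\phi_F:R_+^{2k}\to R^{2k}$, exactness now gives
\[
\bigoplus_F\ker\phi_F\cong A^{2k-1},\qquad\bigoplus_F\coker\phi_F\hookrightarrow A^{2k}.
\]

Write $R^{2k}=H^{2k}(F')\oplus R_+^{2k}$. The first summand is finite, because $|F|$ is rationally acyclic. The composite of $\phi_F$ with the projection to $R_+^{2k}$ is multiplication by $q$ plus a nilpotent endomorphism. The index $\ell(\coker)-\ell(\ker)$ is additive under composition. For an endomorphism of a finitely generated $\Z_p$-module, it equals the valuation of the determinant over $\Q_p$. Hence
\[
\ell(\coker\phi_F)-\ell(\ker\phi_F)=\ell(H^{2k}(F'))+\ell(D)\rank R_+^{2k}.
\]

If $Q=\Z/p^a\times\Z/p^b$ with $a\ge b$, the K\"unneth formula gives
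\[
H^{2k}(Q)\cong Q\oplus(\Z/p^b)^{k-1},\qquad H^{2k-1}(Q)\cong(\Z/p^b)^{k-1}.
\]
So $\ell(A^{2k})-\ell(A^{2k-1})=\sum_v\ell(Q_v)$ by Lemma \ref{MV}. Altogether,
\begin{equation}\label{upper}
\sum_F\Big(\ell(H^{2k}(F'))+\ell(D)\rank R_+^{2k}\Big)\le\sum_v\ell(Q_v).
\end{equation}

\emph{A lower estimate.} By \eqref{deg2} and Lemma \ref{MV}, the composite
\[
\bigoplus_FH^2(F')\longrightarrow\bigoplus_b(Q'_b)^\vee\longrightarrow\bigoplus_vQ_v^\vee
\]
is onto. The middle and right groups are each sums of $2|P|$ nontrivial cyclic groups. So the second map is an isomorphism modulo $p$. The first map is then onto modulo $p$, and hence onto.

For each $b$, choose a class $z_b$ that restricts to a generator of $(Q'_b)^\vee$ at $b$ and to zero at every other branch point. The restrictions of the powers $z_b^k$ generate $\bigoplus_bH^{2k}(Q'_b)$. Therefore
\begin{equation}\label{lower}
\sum_F\ell(H^{2k}(F'))\ge\sum_b\ell(Q'_b)\ge\sum_v\ell(Q_v).
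\end{equation}

\emph{Conclusion.} By \eqref{upper} and \eqref{lower}, $R_+^{2k}$ has rank zero for every $F$. Its summand with $j=1$ gives, by (T1),
\[
H^{2k-2}(|F|;L^{-1}\otimes\Q_p)=0\qquad(0\le2k-2\le n-4).
\]
By \eqref{dim}, this rank one local system has no cohomology in any even degree. So the finite polyhedron $|F|$ has Euler characteristic at most $0$. This contradicts Lemma \ref{MV}. Hence every $S_p$ is empty, and Theorem \ref{C}(2) is proved. \qed

\section{Proof of Theorem \ref{A}}

All the upper bounds follow from Theorem \ref{C} and the inequality $\kappa_c\le\kappa$.

For the lower bounds, let $m\ge2$. The interior of $X_m$ and its product with $\R$ are $(4m-2)$-connected, and have dimensions $2m+2$ and $2m+3$. So $\kappa(n)\ge4\lfloor n/2\rfloor-6$ for all $n\ge6$. The boundary and the double of $X_m$ give $\kappa_c(n)\ge n-3$ for all $n\ge5$.

The remaining examples are in \cite[\S3.1]{LR}. There are closed simply connected singular orbifolds in dimensions $2$ and $3$. The quotient of $S^7\subset\C^4$ by the irreducible action of $\mathrm{SU}(2)$ is a closed $3$-connected singular $4$-orbifold. Its product with $\R$ gives $\kappa(5)\ge3$. \qed

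\end{document}
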